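# Global convergence of iterated linearizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate roots of a polynomial can be refined by linearizing the polynomial in the Lagrange basis at those approximations, computing the eigenvalues in low precision, and repeating. This iteration underlies Fortune's Eigensolve and, in secular form, MPSolve. Its convergence has been established only under assumptions on the polynomial. We show that backward stability of the eigensolver alone cannot guarantee convergence. We then prove that a safeguarded version, which uses two small random perturbations, an acceptance test and splitting into clusters, converges for every polynomial from every set of distinct starting points. The eigensolver is a black box with backward error $\epsilon\le n^{-O(1)}$, where $n$ is the degree; only the residuals and the stored approximations need extended precision. All roots, multiple ones included, are found to any prescribed accuracy in $O(\log\chi/\log(1/\epsilon))$ expected iterations, where $\chi$ is an explicit condition number that is always finite. For starting points that are not already close to a root, the unmodified iteration can require this many steps, up to a constant factor.

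## 1. Introduction

Linearization turns the roots of a polynomial into the eigenvalues of a matrix. The accuracy of the resulting rootfinder depends on how the backward error of the eigensolver is carried back to the polynomial.

Edelman and Murakami [6] showed that this passage can amplify the error greatly in the monomial basis, and Nakatsukasa and Noferini [14] treated degree-graded bases. Aurentz et al. [1] removed the amplification for companion matrices by exploiting their structure. Noferini, Robol and Vandebril [15] explained why this works for normal-plus-rank-one linearizations: errors on the normal part and on the rank-one part act differently, and must be controlled separately. Serkh and Rokhlin [19] then constructed an algorithm for colleague matrices with the required property.

These results settle what a single linearization can deliver. A backward error of size $\epsilon$ still moves a root of multiplicity $\mu$ by about $\epsilon^{1/\mu}$, and it may leave no correct digit in an ill-conditioned simple root. To do better with the same eigensolver, one has to linearize again.

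Malek and Vaillancourt [12] proposed to rebuild Fiedler's generalized companion matrix [7] at the computed roots. Fortune [8] turned this idea into the package Eigensolve, in which the eigenvalues are computed in floating point and the polynomial is evaluated in extended precision. Bini and Robol [3] built the corresponding regeneration of secular equations into MPSolve. Under some assumptions, Fortune showed that about $\log\chi(P)/\log(\rho/\epsilon)$ iterations suffice, where $\chi(P)$ is the condition number of the polynomial and $\rho$ is the relative separation of its roots. To our knowledge, no convergence theorem covering all polynomials has been available for this scheme. The lack of guarantees for the practical solvers is noted in [10, 18], and the related Weierstrass and Ehrlich–Aberth iterations are now known not to be generally convergent [9, 17].

This paper proves such a theorem for a safeguarded form of the iteration. We are given a monic polynomial $p$ of degree $n$, a way to evaluate it with small relative error, and an eigensolver with backward error $\epsilon\le(10n)^{-144}$. Within that bound, the errors of the eigensolver may be adversarial. Theorem 5.3 states that all roots are found to any accuracy $\delta$, from any distinct starting points, at an expected cost of
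$$O\!\left(\frac{\log\chi}{\log(1/\epsilon)}\right)$$
iterations. Nothing is assumed about separation, multiplicity or conditioning. In particular, the precision of the eigensolver is $O(\log n)$ bits, independently of $p$ and $\delta$. For roots in the unit disc, $O(n)$ iterations give forward error $\epsilon$, even for a root of multiplicity $n$. Example 2.3 shows that some safeguard is necessary, and Theorem 5.6 gives a matching lower bound for the unmodified iteration.

The proof has a deterministic half and a probabilistic half. A nonasymptotic analogue of the pointwise bound in [15] shows that a step contracts the error in a whole family of norms, provided that the rank-one part of the matrix is not too large. Two random perturbations then keep the rank-one part under control. Both have antecedents. Multiplying by a random complex parameter is standard in homotopy methods [13], and small perturbations are used to regularize eigenvalue problems in [2] and, deterministically, in [5]. The exact average in Lemma 4.6 is a planar relative of the Cauchy average in Lloyd's model [11].

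The result concerns the convergence of linearization, and it does not improve the bit complexity of rootfinding [16]. It does not cover the two packages as implemented. The constants have not been optimized and are far too large to say anything about double precision.

Section 2 introduces secular matrices and the unmodified iteration. Section 3 maps a mixed backward error back to the polynomial. Section 4 analyzes the safeguarded iteration on one cluster of roots, and Section 5 treats arbitrary polynomials and proves the lower bound. Section 6 concludes.

## 2. Secular matrices

Throughout, $n\ge2$ is the degree of $p$. Since we shall also work with factors of $p$, we let $f$ denote a monic polynomial of degree $m\le n$ with roots $\zeta_1,\dots,\zeta_m$. The vector of all ones is $\mathbf 1$.

### 2.1. Definition and properties

**Definition 2.1.** Let $s_1,\dots,s_m$ be distinct complex numbers, called *nodes*, and let $q(z)=\prod_i(z-s_i)$. The *weights* and the *secular matrix* of $f$ at these nodes are
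$$w_i=\frac{f(s_i)}{q'(s_i)},\qquad A=\operatorname{diag}(s)-w\mathbf 1^T .$$

The following properties are classical; see, for example, [4].

**Theorem 2.2.**

1. We have $f(z)/q(z)=1+\sum_i w_i/(z-s_i)$.
2. For $t\in\mathbb C$, the characteristic polynomial of $\operatorname{diag}(s)-(1-t)w\mathbf 1^T$ is
$$q_t:=f+t(q-f).$$
In particular, $A$ linearizes $f$.
3. The roots can be numbered so that $|s_i-\zeta_i|\le 2m\|w\|_1$ for all $i$.

*Proof.* The first item is the partial fraction expansion of $f/q$. By the determinant formula for a rank-one update, the characteristic polynomial in the second item is $q\,\bigl(1+(1-t)\sum_i w_i/(z-s_i)\bigr)=q_t$.

This expression shows that, for $0\le t\le1$, all roots of $q_t$ lie in the closed discs of radius $\|w\|_1$ around the nodes. By continuity, each component of the union of these discs contains as many roots of $q_0=f$ as of $q_1=q$. A component has diameter at most $2m\|w\|_1$. ∎

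### 2.2. The plain iteration

The *plain iteration* replaces the nodes by the computed eigenvalues of $A$ and starts again. In exact arithmetic it ends after one step. With a backward stable eigensolver it may never end.

**Example 2.3 (A cycle).** Let $n\ge3$, $0<a<1$ and $p(z)=z^n-a^n$. Take as nodes the roots of $z^n-b^n$, with $b>0$. Then $w_i=(1-(a/b)^n)s_i/n$. In the Fourier basis, $A$ is a weighted cyclic shift with entries
$$b(a/b)^n,\ b,\ \dots,\ b .$$
The characteristic polynomial of such a matrix is $z^n$ minus the product of these entries.

For $b=1$ we have $\|A\|_2=1$. Replacing the entry $a^n$ by $a^{2n}$ is a perturbation of norm at most $a^n$, and it produces the nodes with $b=a^2$.

For $b=a^2$ we have $\|A\|_2=a^{2-n}$. Replacing the $n-1$ small entries by $a^{(n-2)/(n-1)}$ is a perturbation of norm at most $1=a^{n-2}\|A\|_2$, and it produces the nodes with $b=1$.

Hence a normwise backward error $\epsilon\ge a^{n-2}$ permits a cycle of length two. For $a=1/2$ and $n\ge2+\log_2(1/\epsilon)$, both the roots and the nodes are well separated, and every node stays at distance at least $1/4$ from every root.

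The cycle arises because the first step makes $q$ much smaller than $p$ in part of the plane. The next weights are then enormous, and so is the next backward error.

## 3. Mixed backward error analysis

We work under two assumptions.

**Assumption 1.** At any $n$ distinct stored nodes, each weight of $p$ can be computed with relative error at most $\epsilon$. The nodes may be stored with as many digits as needed.

**Assumption 2.** Given $d,v\in\mathbb C^m$ with $m\le n$, the eigensolver returns the eigenvalues of $\operatorname{diag}(d)-v\mathbf 1^T+E$, where
$$\|E\|_2\le\epsilon\bigl(\|d\|_\infty+\|v\mathbf 1^T\|_2\bigr).$$
The matrix $E$ may depend in any way on what has happened so far.

After adjusting $\epsilon$ by a constant factor, Assumption 2 includes the rounding of the input. It covers normwise backward stable solvers, as well as structured solvers that perturb the diagonal part and the two vectors separately.

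Errors in the weights are amplified less than general errors in the matrix, so we keep the two apart, as in [15].

**Theorem 3.1.** Let $D=\operatorname{diag}(s)$ and $v=(1-t)w$, and let $\tilde q$ be the characteristic polynomial of $D+E-(v+\delta v)\mathbf 1^T$. Suppose that $r>0$, $\|E\|_2\le r/(2m)$ and $\|\delta v\|_1\le\|v\|_1$. If $z$ is at distance at least $r$ from every node, then
$$|\tilde q(z)-q_t(z)|\le\left[10m\,\frac{\|E\|_2}{r}\left(1+\frac{\|v\|_1}{r}\right)+2\,\frac{\|\delta v\|_1}{r}\right]|q(z)| .$$

*Proof.* Put $G=(zI-D)^{-1}$ and $x=\|E\|_2/r$, so that $\|G\|_2\le1/r$ and $mx\le1/2$. We have $\tilde q(z)/q(z)=\Delta\tilde F$ and $q_t(z)/q(z)=F$, where
$$\Delta=\det(I-GE),\qquad F=1+\mathbf 1^TGv,\qquad \tilde F=1+\mathbf 1^T(zI-D-E)^{-1}(v+\delta v).$$
The eigenvalues of $GE$ have modulus at most $x$, so
$$|\Delta-1|\le(1+x)^m-1\le2mx\le1 .$$
The Neumann series gives $\|(zI-D-E)^{-1}-G\|_2\le2x/r$, and therefore
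$$|\tilde F-F|\le\frac{\|\delta v\|_1}{r}+4\sqrt m\,x\,\frac{\|v\|_1}{r}.$$
Since $|F|\le1+\|v\|_1/r$, the claim follows from $|\Delta\tilde F-F|\le|\Delta-1||F|+|\Delta||\tilde F-F|$. ∎

To turn this pointwise bound into a contraction, we need norms that do not depend on the current nodes. Call $W:\mathbb C\to(0,\infty)$ *$\kappa$-regular* if $\log W$ is $\kappa$-Lipschitz, and set $\|h\|_W=\sup_z|h(z)|/W(z)$.

**Lemma 3.2.** Let $W$ be $\kappa$-regular, with $\|\cdot\|_W$ finite on polynomials of degree at most $m$. Let $h$ and $q$ be such polynomials.

1. If $h(s)=0$, then $\|h/(z-s)\|_W\le8\kappa\|h\|_W$.
2. If $\tilde h$ is obtained by moving each root of $h$ by at most $d$, then $\|\tilde h-h\|_W\le((1+8\kappa d)^m-1)\|h\|_W$.
3. If $|h|\le\eta|q|$ outside $m$ open discs of radius $r\le1/(2m\kappa)$, then $\|h\|_W\le3\eta\|q\|_W$.

*Proof.*

1. The required pointwise bound is clear when $|z-s|\ge1/\kappa$. Otherwise, apply the maximum principle on the disc of radius $1/\kappa$ around $s$. On this disc $W$ varies by a factor of at most $e^2<8$.
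2. Moving one root $s$ to $s'$ adds $(s-s')h/(z-s)$ to $h$. Apply the first item to one root at a time.
3. Each component of the union of the discs has diameter at most $1/\kappa$, so $W$ varies on its closure by a factor of at most $e<3$. Apply the maximum principle to $h$ on that component. ∎

Our main example is
$$W_\rho(z)=\prod_{i=1}^m\bigl(|z-\zeta_i|+\rho\bigr),\qquad\rho>0,$$
which is $(n/\rho)$-regular. We write $\|\cdot\|_\rho$ for the associated norm. It is nonincreasing in $\rho$. Moreover $\|f\|_\rho=1$, and every monic polynomial of degree $m$ has norm at least $1$.

Since $q=f-\sum_i w_i\,q/(z-s_i)$, Lemma 3.2 gives $\|q\|_\rho\le1+(8n/\rho)\|w\|_1\|q\|_\rho$. Hence
$$\|q\|_\rho\le2\qquad\text{whenever }\rho\ge16n\|w\|_1. \tag{3.1}$$

## 4. A single cluster

From now on we set
$$\beta=\epsilon^{1/18}\le(10n)^{-8},\qquad\Lambda=(10n)^6,$$
and we note that $n^2\Lambda\beta\le10^{-2}$.

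In this section we fix a scale $\omega>0$ and show how to reduce the weights from about $\omega$ to about $\beta\omega$. We use the lengths
$$\gamma=\beta^2\omega,\qquad r=\frac{\gamma}{3n^2},\qquad\rho_-=48n^3\gamma,\qquad\rho_+=32n\omega .$$
Writing $\hat w$ for the computed weights, we assume the following.

- **(H1)** The set of roots of $f$ has diameter at most $n\beta^{-8}\omega$.
- **(H2)** If the nodes are distinct and each lies within $8n\Lambda\omega$ of a root, then $|\hat w_i-w_i|\le\beta^7|w_i|$ for all $i$.
- **(H3)** The initial nodes satisfy $\|w\|_1\le2\omega$.

### 4.1. The safeguarded iteration

The *planar Cauchy distribution* has density $\frac1{2\pi}(1+|g|^2)^{-3/2}$ on $\mathbb C$. It gives the event $|g|>T$ probability $(1+T^2)^{-1/2}\le1/T$. By the *truncated* distribution we mean this one conditioned on $|g|\le2n$.

**Algorithm 4.1 (A stage at scale $\omega$).** Repeat the following *step*.

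1. Draw $t$ uniformly from the disc $|t|\le\beta$. Apply the eigensolver to $\operatorname{diag}(s_i-s_1)-(1-t)\hat w\mathbf 1^T$ and add $s_1$ to its output. Call the results $\lambda_1,\dots,\lambda_m$.
2. Draw $g_1,\dots,g_m$ independently from the truncated distribution. Round $\lambda_i+\gamma g_i$ to a trial node $s_i^+$, with error at most $\gamma/(8n^2)$.
3. If the trial nodes are distinct and their computed weights satisfy $\|\hat w^+\|_1\le\Lambda\omega$, accept them as the new nodes. Otherwise keep the old nodes.

Stop as soon as nodes with $\|\hat w^+\|_1\le\beta\omega$ have been accepted.

The eigensolver sees only diagonal-plus-rank-one matrices. We write $\tilde q=\prod_i(z-\lambda_i)$ and $q^+=\prod_i(z-s_i^+)$, and observe that $|s_i^+-\lambda_i|\le3n\gamma$. Our first lemma holds for every outcome of the random choices.

**Lemma 4.2.** Suppose that the current nodes satisfy $\|w\|_1\le2\Lambda\omega$. Then:

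1. $|\tilde q(z)-q_t(z)|\le\beta^4|q(z)|$ whenever $z$ is at distance at least $r$ from every node;
2. every trial node lies within $8n\Lambda\omega$ of a root;
3. $\|q^+\|_\rho\le2+2\beta\|q\|_\rho$ for every $\rho\ge\rho_-$.

*Proof.* By Theorem 2.2, the nodes lie within $4n\Lambda\omega$ of the roots, so (H2) applies. In the notation of Theorem 3.1, both $\|v\|_1$ and $\|v+\delta v\|_1$ are at most $3\Lambda\omega$, and $\|\delta v\|_1\le\beta^7\|v\|_1$. By (H1) and Assumption 2,
$$\|E\|_2\le\epsilon\,\bigl(n\beta^{-8}+8n\Lambda+3\sqrt n\,\Lambda\bigr)\omega\le2n\beta^{10}\omega .$$
Hence
$$\frac{\|E\|_2}{r}\le6n^3\beta^8,\qquad\frac{\|v\|_1}{r}\le9n^2\Lambda\beta^{-2}\le0.09\,\beta^{-3}.$$
The bracket in Theorem 3.1 is thus at most $6n^4\beta^5+0.18\beta^4\le\beta^4$. This proves the first item.

At distance at least $6\Lambda\omega$ from the nodes we have $|q_t/q|\ge1/2$, so $\tilde q$ does not vanish there. Each trial node is therefore within $7\Lambda\omega$ of an old node, and within $(4n+7)\Lambda\omega\le8n\Lambda\omega$ of a root.

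Finally, let $\rho\ge\rho_-$. Since $r\le\rho/(2n^2)$, the first item and Lemma 3.2(3) give
$$\|\tilde q\|_\rho\le\|q_t\|_\rho+3\beta^4\|q\|_\rho\le1+\beta+(\beta+3\beta^4)\|q\|_\rho .$$
Since $3n\gamma\le\rho/(16n^2)$, Lemma 3.2(2) gives $\|q^+\|_\rho\le\sqrt e\,\|\tilde q\|_\rho$. The third item follows. ∎

The contraction bounds $q^+$ from above. To bound the new weights we must also keep $q^+$ from being too small, and this is the purpose of the random choices.

**Lemma 4.3.** Suppose that $\|w\|_1\le2\Lambda\omega$, and that $\|q\|_\rho\le4$ for some $\rho\in[\rho_-,\rho_+]$. Then, with probability at least $1/2$, the trial nodes are distinct and their exact weights satisfy $\|w^+\|_1\le10^4n^5\rho$.

We prove this lemma in Section 4.2, after deriving the cost of a stage from it.

**Theorem 4.4.** Assume (H1)–(H3), and let $q_{\rm in}$ be the polynomial of the initial nodes. Algorithm 4.1 stops almost surely, and its final nodes satisfy $\|w\|_1\le\frac32\beta\omega$. Its expected number of steps is at most
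$$4+4\,\frac{\log\|q_{\rm in}\|_{\beta^2\omega}}{\log(1/\beta)} .$$

*Proof.* By Lemma 4.2(2), hypothesis (H2) applies to the trial nodes. By induction, all accepted nodes therefore satisfy $\|w\|_1\le2\Lambda\omega$, and the final ones satisfy $\|w\|_1\le\frac32\beta\omega$. By Lemma 4.2(3), after $k$ accepted steps we have
$$\|q\|_\rho\le3+(2\beta)^k\|q_{\rm in}\|_\rho\qquad(\rho\ge\rho_-). \tag{4.1}$$

By (H3) and (3.1), $\|q_{\rm in}\|_{\rho_+}\le2$. Hence $\|q\|_{\rho_+}\le4$ at all times. Since $10^4n^5\rho_+=0.32\,\Lambda\omega$, Lemma 4.3 shows that each step is accepted with probability at least $1/2$, conditionally on the past.

Let $k_0=\lceil\log\|q_{\rm in}\|_{\rho_-}/\log(1/(2\beta))\rceil$. After $k_0$ or more accepted steps, (4.1) gives $\|q\|_{\rho_-}\le4$. Since $10^4n^5\rho_-\le\beta\omega/200$, Lemma 4.3 shows that each further step ends the stage with conditional probability at least $1/2$.

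The expected number of steps is thus at most $2k_0+2$. It remains to use $\rho_-\ge\beta^2\omega$ and $\log(1/(2\beta))\ge\frac12\log(1/\beta)$. ∎

### 4.2. Proof of Lemma 4.3

We compare $f$ with the smoothed modulus
$$Q(z)=\prod_{i=1}^m\bigl(|z-\lambda_i|^2+\gamma^2\bigr)^{1/2},$$
which is $n/(2\gamma)$-regular and satisfies $Q\ge|\tilde q|$. The random number $t$ ensures that $Q$ is nowhere much smaller than $|f|$. The random numbers $g_i$ convert this into a bound on the weights.

**Lemma 4.5.** Under the hypotheses of Lemma 4.3, with probability at least $3/4$ over $t$, and whatever the eigensolver does,
$$|f(z)|\le108\,n^3\,\frac\rho\gamma\,Q(z)\qquad\text{for all }z\in\mathbb C .$$

*Proof.* Let $a=\gamma/(36n^3\rho)$. Since $\rho_-\le\rho\le\rho_+$, we have $\beta^3\le a\le1/2$. Consider the set
$$B_t=\bigl\{z:\ |q_t(z)|<a\,\bigl(|f(z)|+\beta|q(z)|\bigr)\bigr\},$$
which does not depend on the eigensolver. We first estimate its area.

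If $|f(z)|>4\beta|q(z)|$, then $|q_t(z)|\ge(3/4-\beta)|f(z)|\ge\frac58|f(z)|$, so $z\notin B_t$. This case includes every $z$ at distance at least $n\rho$ from all roots, because there $|q|\le4W_\rho\le4e|f|$. The remaining points lie in a set of area at most $\pi n^3\rho^2$.

At a remaining point we have $|f|\le4\beta|q|$, and hence $|q-f|\ge\frac56|q|$. The condition $z\in B_t$ then implies $|f+t(q-f)|<5a\beta|q|$, which confines $t$ to a disc of radius $6a\beta$. It therefore has probability at most $36a^2$. By Fubini's theorem,
$$\mathbb E\operatorname{area}(B_t)\le36\pi a^2n^3\rho^2=\frac{\pi\gamma^2}{36n^3}.$$
With probability at least $3/4$, the area of $B_t$ is at most $\pi\gamma^2/(9n^3)$. Fix such a $t$.

Let $B$ be the union of $B_t$ and the discs of radius $r$ around the nodes. Its area is at most $2\pi\gamma^2/(9n^3)$, which is less than a quarter of the area of a disc of radius $\gamma/n$. Outside $B$, Lemma 4.2(1) gives
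$$Q\ge|\tilde q|\ge a|f|+(a\beta-\beta^4)|q|\ge a|f| .$$

Let $K=\sup|f|/Q$, which is finite. On the disc of radius $\gamma/n$ around any point $z$, we have $Q\le\sqrt e\,Q(z)$. Moreover, $|f(z)|$ is at most the mean of $|f|$ over this disc. Splitting the mean into the parts outside and inside $B$ yields
$$|f(z)|\le\sqrt e\,Q(z)\left(\frac1a+\frac K4\right).$$
Taking the supremum over $z$ gives $K\le\sqrt e\,(1/a+K/4)$, and hence $K\le3/a$. ∎

The next identity is the reason for choosing a heavy-tailed distribution. Its right-hand side is exactly the reciprocal of a factor of $Q$, so no constant is lost when $m$ copies are multiplied.

**Lemma 4.6.** If $g$ has the untruncated planar Cauchy distribution, then for every $z\in\mathbb C$,
$$\mathbb E\,\frac1{|z-\gamma g|}=\frac1{\sqrt{|z|^2+\gamma^2}} .$$

*Proof.* The density of $\gamma g$ is the Poisson kernel of the half-space $\mathbb C\times(0,\infty)\subset\mathbb R^3$ at the point $(0,\gamma)$. For $h>0$, the reciprocal of the distance to $(z,-h)$ is bounded and harmonic in this half-space, and continuous up to its boundary. It therefore equals the Poisson integral of its boundary values:
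$$\mathbb E\,\bigl(|z-\gamma g|^2+h^2\bigr)^{-1/2}=\bigl(|z|^2+(\gamma+h)^2\bigr)^{-1/2}.$$
Let $h\downarrow0$ and use monotone convergence. ∎

**Lemma 4.7.** Fix $\lambda_1,\dots,\lambda_m$ and suppose that $|f|\le KQ$ on $\mathbb C$. With probability at least $3/4$ over $g_1,\dots,g_m$, the trial nodes are distinct and $\|w^+\|_1\le80n^2K\gamma$.

*Proof.* Put $x_i=\lambda_i+\gamma g_i$ and
$$Y=\sum_{j=1}^m\frac{Q(x_j)}{\prod_{i\ne j}|x_j-x_i|}.$$
Truncation multiplies the joint density of at most $n$ variables by at most $(1-\frac1{2n})^{-n}\le2$. Conditionally on $g_j$, Lemma 4.6 therefore bounds the expectation of the $j$th term by
$$\frac{2\,Q(x_j)}{\prod_{i\ne j}\bigl(|x_j-\lambda_i|^2+\gamma^2\bigr)^{1/2}}=2\gamma\sqrt{1+|g_j|^2}\le4.5\,n\gamma .$$
Thus $Y\le36n^2\gamma$ with probability at least $7/8$.

Each $x_i$ has density at most $1/(\pi\gamma^2)$. A given pair is therefore closer than $\gamma/(2n)$ with probability at most $1/(4n^2)$. With probability at least $7/8$, no pair is that close.

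Suppose that both events occur. Rounding changes each distance $|x_j-x_i|$ by a relative amount of at most $1/(2n)$. The trial nodes are thus distinct, and each denominator in $Y$ shrinks by a factor of at most $2$. Also,
$$|f(s_j^+)|\le KQ(s_j^+)\le1.1\,KQ(x_j)$$
by the regularity of $Q$. Hence $\|w^+\|_1\le2.2\,KY\le80n^2K\gamma$. ∎

The $g_i$ are drawn after the $\lambda_i$ have been computed, so Lemmas 4.5 and 4.7 can be applied in succession. With probability at least $9/16$ they give $\|w^+\|_1\le8640\,n^5\rho$. This proves Lemma 4.3. ∎

## 5. Arbitrary polynomials

As $\omega$ decreases, (H1) eventually fails for $p$. We restore it by dividing the nodes into clusters. The factor of $p$ belonging to a cluster is never computed, because its weights agree with those of $p$ to high relative accuracy.

### 5.1. Global convergence

Let the starting nodes be any $n$ distinct points, with polynomial $q_{\rm in}$. Choose $\omega_0>0$ such that their weights satisfy $\|w\|_1\le\omega_0$ and their diameter is at most $\beta^{-8}\omega_0$. Let $0<\delta\le\epsilon\omega_0$ be the target accuracy. Put $\omega_j=\beta^j\omega_0$, and let $J$ be the least integer with $4n\omega_J\le\delta$.

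**Algorithm 5.1.** Begin with one cluster containing all nodes. For each *level* $j=0,\dots,J-1$, do the following.

1. Run Algorithm 4.1 at scale $\omega_j$ on each cluster in turn, keeping the other nodes fixed. As $\hat w$, use the entries belonging to that cluster of the computed weights of $p$ at all $n$ nodes.
2. Split each cluster into the connected components of the graph that joins two of its nodes when their distance is at most $\beta^{-8}\omega_{j+1}$.

**Lemma 5.2.** For $0\le j\le J$, at the start of level $j$ the roots of $p$ can be numbered so that the following properties hold. Here $f_c=\prod_{i\in c}(z-\zeta_i)$ for a cluster $c$.

1. $|s_i-\zeta_i|\le4n\omega_j$ for all $i$.
2. Roots in different clusters are at distance at least $\frac12\beta^{-8}\omega_j$.
3. The roots of each $f_c$ have diameter at most $n\beta^{-8}\omega_j$.
4. The weights of $f_c$ at the nodes of $c$ have $1$-norm at most $2\omega_j$.

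Furthermore, every stage satisfies (H1)–(H3) with $f=f_c$.

*Proof.* For $j=0$, the four properties follow from Theorem 2.2 and the choice of $\omega_0$. Assume that they hold at some level $j<J$. Then (H1) and (H3) hold, and we must check (H2).

Let $z$ be within $8n\Lambda\omega_j$ of a root of $f_c$. For $k\notin c$, properties 1 and 2 give $|z-s_k|\ge\frac14\beta^{-8}\omega_j$, and hence
$$\left|\frac{z-\zeta_k}{z-s_k}-1\right|\le16n\beta^8 .$$
For every set $I$ of indices outside $c$, it follows that
$$\left|\prod_{k\in I}\frac{z-\zeta_k}{z-s_k}-1\right|\le32n^2\beta^8\le\frac12\beta^7. \tag{5.1}$$
A weight of $p$ at a node $z$ of $c$ equals the corresponding weight of $f_c$ multiplied by this product, taken over all $k\notin c$. Together with Assumption 1, this proves (H2) for the first stage of the level.

After the stage for $c$, Theorems 4.4 and 2.2 allow us to renumber the roots within $c$ so that $|s_i-\zeta_i|\le3n\omega_{j+1}$. Properties 1 and 2 thus remain valid, and the same argument applies to each subsequent stage.

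Now split the clusters. Property 1 holds at level $j+1$. Nodes in different pieces of an old cluster are more than $\beta^{-8}\omega_{j+1}$ apart, while the nodes of one piece have diameter at most $(n-1)\beta^{-8}\omega_{j+1}$. Passing from nodes to roots changes these distances by at most $6n\omega_{j+1}$. This gives properties 2 and 3, since roots in different old clusters were already sufficiently far apart.

Estimate (5.1) used only properties 1 and 2, so it now holds at level $j+1$. The weights of a piece are the corresponding weights of the old cluster divided by a product of this form. The old weights have norm at most $\frac32\omega_{j+1}$, and property 4 follows. ∎

We measure the difficulty of the problem by
$$\chi=\sup_{z\in\mathbb C}\frac{\max\{|q_{\rm in}(z)|,\ W_R(z)\}}{W_\delta(z)},\qquad R=32n\beta\omega_0, \tag{5.2}$$
where $W_\rho$ is now formed from all roots of $p$. The first term compares the starting polynomial with $p$ at resolution $\delta$. The second measures how the roots cluster between the scales $R$ and $\delta$. The algorithm does not need to know $\chi$.

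**Theorem 5.3.** Let $p$ be any monic polynomial of degree $n\ge2$, and let Assumptions 1 and 2 hold with $\epsilon\le(10n)^{-144}$. From any distinct starting nodes, Algorithm 5.1 stops almost surely. Whenever it stops, the roots, counted with multiplicity, can be numbered so that
$$|s_i-\zeta_i|\le\delta\qquad(i=1,\dots,n).$$
For each root $\zeta$, the expected number of steps performed on clusters containing $\zeta$ is at most
$$N:=1350\,\frac{\log\chi}{\log(1/\epsilon)} .$$

*Proof.* Termination follows from Lemma 5.2 and Theorem 4.4. The error bound is Lemma 5.2(1) at level $J$.

Put $X=\log\chi/\log(1/\beta)$, so that $N=75X$. Evaluating (5.2) at a root gives $\chi\ge R/\delta\ge\beta^{-17}$, and hence $X\ge17$.

At level $j$, let $c$ be the cluster containing $\zeta$. Let $m$ be its size and $q_c$ the polynomial of its initial nodes. By Theorem 4.4, we need to bound $\|q_c\|_{\omega_{j+2}}$, where the norm is formed from $f_c$.

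At level $0$ this norm is at most $\chi$, because $\omega_2\ge\delta$. At every later level, (3.1) and Lemma 5.2(4) give
$$\|q_c\|_{\omega_{j+2}}\le2\sup_z\prod_{i\in c}\frac{|z-\zeta_i|+32n\omega_j}{|z-\zeta_i|+\omega_{j+2}}. \tag{5.3}$$
For $1\le j\le10$ we have $32n\omega_j\le R$ and $\omega_{j+2}\ge\delta$, so (5.3) is at most $2\chi$. Each of the levels $0,\dots,10$ thus costs at most $8+4X\le5X$ expected steps. Together they cost at most $55X$.

For $j\ge11$, each factor in (5.3) is at most $\beta^{-3}$. The conditional expected cost of the level is therefore at most $8+12m\le20m$. By Lemma 5.2(3),
$$m\le m_j:=\#\{i:\ |\zeta-\zeta_i|\le\omega_{j-9}\},$$
and $m_j$ is not random. It remains to show that $\sum_{j=11}^{J-1}m_j\le X$.

Suppose that the root $\zeta_i$ is counted for exactly $\nu_i$ levels in this sum. If $\nu_i\ge1$, the last such level is $10+\nu_i$, so $|\zeta-\zeta_i|\le\omega_{\nu_i+1}$. The minimality of $J$ gives
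$$\omega_{\nu_i+1}\ge\beta^{-9}\omega_{J-1}\ge\delta .$$
Consequently,
$$\frac{|\zeta-\zeta_i|+R}{|\zeta-\zeta_i|+\delta}\ge\frac{32n\omega_1}{2\omega_{\nu_i+1}}\ge\beta^{-\nu_i}.$$
The outer inequality also holds when $\nu_i=0$, since $R\ge\delta$. Multiplying over $i$ gives
$$\beta^{-\sum_i\nu_i}\le\frac{W_R(\zeta)}{W_\delta(\zeta)}\le\chi,$$
which is the required bound. The total is $55X+20X=75X$. ∎

Summing over the roots shows that the sizes of all the eigenvalue problems add up to at most $nN$ in expectation. With a solver of quadratic or cubic cost, the expected eigenvalue work is therefore at most that of $N$ problems of size $n$. The expected number of evaluations of $p$ is at most $n(N+1)$.

**Corollary 5.4.** The following bounds hold.

1. For every $p$, we have $\chi\le(2n\omega_0/\delta)^n$. If the roots lie in the unit disc, then $N=O(n)$ suffices to find all of them with error at most $\epsilon$.
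2. If $\mu$ is the largest multiplicity of a root, then $\log\chi\le\mu\log(1/\delta)+O(1)$ as $\delta\to0$, with the other data fixed.
3. If the roots are simple and at least $2nR$ apart, then
$$\chi\le\max\left\{1+\frac{\kappa_0}{\delta},\ \frac{3R}{\delta}\right\},\qquad\kappa_0=\sum_i\left|\frac{q_{\rm in}(\zeta_i)}{p'(\zeta_i)}\right| .$$

*Proof.*

1. Theorem 2.2 gives $|q_{\rm in}|\le W_{2n\omega_0}$, and $R\le2n\omega_0$. This proves the bound on $\chi$. For roots in the unit disc, start from the roots of $z^n-n^n$. Each weight then has modulus at most $(1+1/n)^n<3$. We may take $\omega_0=3n$ and $\delta=\epsilon$, which gives $\chi\le\epsilon^{-2n}$.
2. For small $\delta$, we have $W_\delta(z)\ge C\delta^\mu(1+|z|)^n$, with $C>0$ depending only on $p$.
3. Lagrange interpolation at the roots gives
$$q_{\rm in}-p=\sum_i\frac{q_{\rm in}(\zeta_i)}{p'(\zeta_i)}\,\frac{p}{z-\zeta_i},$$
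and $|p/(z-\zeta_i)|\le W_\delta/\delta$. Also, at most one root lies at distance less than $nR$ from a given point. Hence $W_R/W_\delta\le(R/\delta)(1+1/n)^{n-1}$. ∎

The number $\kappa_0$ is the first-order sensitivity of the roots to a relative change in the starting weights. The third item therefore has the form of Fortune's estimate, with a larger constant. Theorem 5.3 extends it to arbitrary clusters and multiple roots.

**Remark 5.5.** The output also has small backward error in the sense studied in [15]. The function $W(z)=\exp(n^2\operatorname{dist}(z,[-1,1]))$ is $n^2$-regular. By Markov's inequality and Taylor's formula, $\|h\|_W=\max_{[-1,1]}|h|$ whenever $\deg h\le n$. If $8n^3\delta\le1$, Lemma 3.2(2) shows that the polynomial $q$ of the final nodes satisfies
$$\max_{[-1,1]}|q-p|\le16n^3\delta\max_{[-1,1]}|p| .$$
Each Chebyshev coefficient of $q-p$ is at most twice this bound.

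### 5.2. Optimality of the rate

The plain iteration cannot guarantee a better rate, even with an exact eigensolver.

**Theorem 5.6.** In the setting of Theorem 5.3, suppose that every starting node is at distance greater than $(n+1)R$ from every root. There is a run of the plain iteration, satisfying Assumptions 1 and 2, that needs at least
$$\frac12\,\frac{\log\chi}{\log(1/\epsilon)}$$
steps to match its nodes to the roots within $\delta$.

*Proof.* The discriminant of $p+x(q_{\rm in}-p)$ is a polynomial in $x$ that is nonzero at $x=1$. We can therefore choose $\tau\in[\epsilon^{3/2},\epsilon]$ such that all the polynomials
$$q^{(k)}=p+\tau^k(q_{\rm in}-p),\qquad k\ge0,$$
have simple roots. Let every computed weight be $1-\tau$ times the exact one, and let the eigensolver be exact. By Theorem 2.2(2), the iterates are the roots of the $q^{(k)}$.

If the roots of $q^{(k)}$ match those of $p$ within $\delta$, then $|q^{(k)}|\le W_\delta$. Since also $|p|\le W_\delta$, we obtain
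$$\tau^k\|q_{\rm in}\|_\delta\le2. \tag{5.4}$$

We now compare $\|q_{\rm in}\|_\delta$ with $\chi$. Let $U$ be the union of the open discs of radius $nR$ around the roots. Outside $U$ we have $W_R\le e|p|\le eW_\delta$. The boundary of $U$ is at distance at least $R$ from the starting nodes. On that boundary, Theorem 2.2(1) gives
$$W_R\le e|p|\le e\,(1+\omega_0/R)\,|q_{\rm in}|\le\beta^{-1}|q_{\rm in}| .$$
The polynomial $q_{\rm in}$ has no zero in $\overline U$, so $\log W_R-\log|q_{\rm in}|$ is subharmonic there. The inequality $W_R\le\beta^{-1}|q_{\rm in}|$ thus holds throughout $U$. It follows that $\chi\le\beta^{-1}\|q_{\rm in}\|_\delta$.

Combining this with (5.4) and $\chi\ge\beta^{-17}$ gives
$$k\log(1/\tau)\ge\log\chi-2\log(1/\beta)\ge\tfrac{15}{17}\log\chi .$$
The claim follows from $\log(1/\tau)\le\frac32\log(1/\epsilon)$. ∎

## 6. Conclusions

With suitable safeguards, repeated linearization finds all roots of every polynomial to any accuracy, using an eigensolver whose precision depends only on the degree. The number of iterations is within a constant factor of what the plain iteration can be forced to take. No structure is required of the backward error of the eigensolver, although the matrices retain the structure that fast solvers exploit.

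Only values of $p$ enter the algorithm. The theorem therefore applies to polynomials given in any basis. It also applies to the determinant of a monic matrix polynomial, including its defective eigenvalues, whenever that determinant can be evaluated with small relative error.

Several questions remain. The constants would have to be reduced greatly before the analysis could cover hardware precision. Example 2.3 uses adversarial errors, so it does not decide whether the plain iteration can cycle with a particular implementation of the QR algorithm. It would also be useful to have a block version for matrix polynomials that refines eigenvectors and avoids determinants.
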